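# Neutrino Mass Ordering from Three-Flavour Global Analyses: A Significance Bound for Likelihoods with Many Minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global fits now favour the normal mass ordering by $\Delta\chi^2\simeq14$. The usual conversion to a significance fails because the JUNO likelihood has many minima, and the atmospheric data enter through tables from which no pseudo-experiments can be generated. For Gaussian data we prove a bound on the $p$-value of the unmodified $\Delta\chi^2$. It holds for every true mass splitting and every pattern of minima, and involves JUNO only through a ratio of two errors. We also find the exact asymptotic worst case and allow for unknown correlations between tables. With a ratio estimated from published errors, the NuFIT 7.0 result gives $p<7.8\times10^{-4}$ for inverted ordering if the other parameters act linearly. It gives $p\le2.0\times10^{-3}$ if the physical boundary of $\sin\delta_\text{CP}$ is included.

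## 1. Introduction

Oscillation data are sensitive to the neutrino mass ordering through:

- matter effects in accelerator and atmospheric neutrinos;
- the interference of the two fast frequencies in reactor antineutrinos;
- the comparison of the splittings measured in $\bar\nu_e$ and $\nu_\mu$ disappearance [1].

Global analyses summarise this information in

$$T=\chi^2_\text{min}(\text{IO})-\chi^2_\text{min}(\text{NO}),\tag{1}$$

where NO and IO denote normal and inverted ordering. In 2021, Gonzalez-Garcia, Maltoni and Schwetz reported $T=2.6$, or $7.0$ with the Super-Kamiokande table, and cautioned against simply adding such tables [2]. After 207 days of JUNO data [3], NuFIT 7.0 finds $T=5.0$ with its own IceCube analysis and $T=14.2$ with three atmospheric tables [4]. Other groups quote $3.8\sigma$ and $3.9\sigma$ [5,6]. A joint atmospheric analysis combined with JUNO also favours NO [7].

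There are two established ways to obtain a $p$-value from an observed $T=t$.

- **The Gaussian approximation** [8] takes $T$ under IO to be normal, with mean $-T_0$ and variance $4T_0$. Whatever $T_0$ is, this implies $p\le\Phi(-\sqrt t)$, where $\Phi$ is the standard normal distribution function. An analytic distribution for the reactor–accelerator comparison is also derived in Appendix D of [4].
- **Pseudo-experiments** account for the multiple minima of JUNO [3,9], and show that this inequality fails. Ref. [9] finds $p=0.013$ at $t=5.91$, whereas $\Phi(-\sqrt t)=0.0075$. They are generated at selected true parameters, and a $\chi^2$ table does not supply the expected event rates they require (see also [10]).

To our knowledge, no $p$-value that allows for the multiple minima is available for the full global result. Here we bound it.

Our method is the level-crossing argument of Rice [11], used in testing by Davies and by Gross and Vitells [12], together with Hotelling's tube formula [13]. Those results require the model curve, or a simulation of it. The new step is to maximise over all curves compatible with a given precision. We perform no fit or simulation, and all numbers follow from the formulas below and published inputs.

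## 2. The Three-Neutrino Fit as a Gaussian Model

We write $x=|\Delta m^2_{3\ell}|$ and make three assumptions.

**(A1) Gaussian data.** All measurements, including the centres of the pull terms, form a vector $X=\mu+Z$ in a finite-dimensional Euclidean space. Here $\mu$ is the true prediction, $Z$ is standard normal, and $\chi^2$ is the squared distance from $X$ to a prediction. A table is regarded as the profiled $\chi^2$ of some components of $X$, which we need not know.

**(A2) Parameters other than $x$.** These move the prediction within a fixed linear subspace $L$. The NO predictions are contained in $\mu_\text{NO}(x)+L$. If IO is true, its predictions include $\mu+\mathcal N$ for some set $\mathcal N\subset L$ containing the origin.

The usual linearisation, with the same derivatives in both orderings, is the case $\mathcal N=L$. Smaller sets describe boundaries, curvature, or freedom that only NO possesses.

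Let $\Pi$ project onto $L^\perp$, and define $\nu(x)=\Pi[\mu_\text{NO}(x)-\mu]$.

**(A3) Bounded slope.** For some unit vector $e\in L^\perp$, the curve $\nu$ is a graph over an interval of the $e$ axis:

$$\nu=h\,e+m(h),\qquad m(h)\perp e,\qquad |m(h)-m(h')|\le\eta\,|h-h'|.\tag{2}$$

We set $s=\sqrt{1+\eta^2}$. The curve may otherwise wind arbitrarily, in any number of dimensions.

To interpret (A3), suppose that the data other than JUNO respond linearly to $x$ and measure it with error $\sigma_\text{ext}$. Take $e$ along their response, after profiling the other parameters. Then $dh/dx=1/\sigma_\text{ext}$, while $|d\nu/dx|=1/\sigma_\text{tot}(x)$, where $\sigma_\text{tot}$ is the expected local error with JUNO included. Hence

$$s=\max_x\ \sigma_\text{ext}/\sigma_\text{tot}(x).\tag{3}$$

The number, spacing and depth of the minima do not enter.

If IO is true, (A2) gives

$$\chi^2_\text{min}(\text{IO})\le|\Pi Z|^2+D,\qquad \chi^2_\text{min}(\text{NO})\ge\inf_h|\Pi Z-\nu(h)|^2,$$

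where $D$ is the squared distance from $(1-\Pi)Z$ to $\mathcal N$. Therefore

$$T\le D+W,\qquad W=\sup_h w(h),\qquad w(h)=2\,Z\cdot\nu(h)-|\nu(h)|^2.\tag{4}$$

The variables $D$ and $W$ are independent, since they depend on orthogonal components of $Z$. In the linear case $D=0$. We continue $m$ as a constant beyond the ends of its interval, which can only increase $W$.

## 3. Results: The Significance of the Mass Ordering

Let $\phi$ be the standard normal density, and define the decreasing function

$$C(t)=e^{1/(2t)}\max\Big\{\frac1\pi,\ \phi(1)\,e^{1/\sqrt t}\Big\}+\frac{0.521}{\sqrt t}.\tag{5}$$

**Theorem 1.** *Under (A1)–(A3), for every $t>0$ and every true IO point,*

$$P(W\ge t)\le s\,C(t)\,e^{-t/2}.\tag{6}$$

*If $D=0$, the same bound holds for $P(T\ge t)$.*

**Theorem 2.** *Fix $\eta>0$. Taking the supremum over all models that satisfy (A1)–(A3) with $D=0$,*

$$\lim_{t\to\infty}e^{t/2}\sup P(T\ge t)=\frac{\eta}{\pi}.\tag{7}$$

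*The limit is unchanged if the IO curve must also satisfy (2).*

The Gaussian approximation gives $\Phi(-\sqrt t)\simeq e^{-t/2}/\sqrt{2\pi t}$. It can therefore underestimate $p$ by a factor growing as $\sqrt t$. Asymptotically, Equation (6) exceeds the true worst case only by the factor $s/\eta$, which is $1.15$ for $s=2$.

Table 1 gives the consequences for NuFIT 7.0.

**Table 1.** Bounds on the $p$-value of IO for $T=14.2$ [4], derived in Section 3.4. Significances are two-sided, $p=2\Phi(-n_\sigma)$, so the nominal value is $\sqrt{14.2}=3.77$.

| Directions of $L$ not freely fitted under IO | Bound on $10^4p$ | Bound on $p$ for $s=2$ | $n_\sigma$ at least |
|---|---|---|---|
| None | $3.87\,s$ | $7.8\times10^{-4}$ | 3.36 |
| One, bounded ($\sin\delta_\text{CP}$) | $8.8\,s+2.4$ | $2.0\times10^{-3}$ | 3.09 |
| One, not fitted at all | $13.8\,s+4.8$ | $3.3\times10^{-3}$ | 2.94 |
| Two, not fitted at all | $33.1\,s+22.5$ | $8.9\times10^{-3}$ | 2.61 |

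### 3.1. Multiple Minima in $\Delta m^2_{3\ell}$: Proof of Theorem 1

Put $R=\sqrt t$ and $r=|\nu|$, and let $l$ be arc length along the curve. By Equation (2),

$$r\ge|h|,\qquad dl\le s\,dh.\tag{8}$$

**Counting crossings.** Since $w\le2|Z|r-r^2$, we have $w\to-\infty$ at both ends of the curve. So if $W>t$, the number $N_t$ of solutions of $w=t$ is at least two.

The function $w$ is locally Lipschitz, so the area formula gives

$$\int F(t)N_t\,dt=\int F(w)\,|w'|\,dl$$

for every measurable $F\ge0$. Taking expectations yields Rice's formula for almost every $t$:

$$E N_t=\int p_l(t)\;E\big(|w'|\,\big|\,w=t\big)\,dl.\tag{9}$$

Here $p_l$ is the density of $w$ at the point $l$. At most one point has $r=0$, and it does not contribute.

Define

$$b=\frac{t+r^2}{2r},\qquad q=\frac{r^2-t}{2r},\qquad\text{so that}\quad b^2=t+q^2,\quad b-r=-q.$$

The condition $w=t$ means $Z\cdot\nu/r=b$. Hence

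$$p_l(t)=\frac{\phi(b)}{2r}=\frac{e^{-t/2}\,\phi(q)}{2r}.$$

Let $\gamma$ be the angle between $\nu$ and its unit tangent $\nu'$. Given $w=t$, the derivative $w'=2(Z-\nu)\cdot\nu'$ is distributed as $2(-q\cos\gamma+\xi\sin\gamma)$, with $\xi$ standard normal.

**Removing the direction.** For every real $y$,

$$\big(E|y+\xi|\big)^2\le y^2+c^2,\qquad c=\sqrt{2/\pi}.\tag{10}$$

To see this, take an independent copy $\xi'$, and put $U=(\xi-\xi')/\sqrt2$ and $V=(\xi+\xi')/\sqrt2$. Then

$$\text{Var}|y+\xi|=\tfrac12E\big(|y+\xi|-|y+\xi'|\big)^2=E\min\big\{U^2,\ (V+\sqrt2\,y)^2\big\}.$$

The variables $U$ and $V$ are independent, and $|V+\sqrt2y|$ is stochastically smallest at $y=0$. The variance is thus at least its value $1-c^2$ at $y=0$, which is Equation (10).

It follows that

$$E|{-q}\cos\gamma+\xi\sin\gamma|\le\sqrt{q^2\cos^2\gamma+c^2\sin^2\gamma}\le\max\{|q|,c\}.$$

Inserting this in Equation (9) gives

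$$P(W>t)\le\frac{e^{-t/2}}{2}\int\frac{g(q)}{r}\,dl,\qquad g(q)=\phi(q)\max\{|q|,c\}\le\frac1\pi.\tag{11}$$

**The part $|h|\le R$.** Write $r=Re^\lambda$, so that $q=R\sinh\lambda$ and $R/r\le e^{|q|/R}$. By Equation (8), this part has length at most $2sR$. Its contribution to $\frac12\int g\,dl/r$ is therefore at most $s\,\sup_{q\ge0}g(q)e^{q/R}$.

Completing the square, and using $q\le e^{q-1}$ in the second inequality, we find

$$c\,\phi(q)\,e^{q/R}\le\frac{e^{1/(2t)}}{\pi},\qquad q\,\phi(q)\,e^{q/R}\le\phi(1)\,e^{1/R+1/(2t)}.$$

This gives the first term of Equation (5).

**The part $|h|>R$.** Let $\bar g(q)=\sup_{q'\ge q}g(q')$, and let $q(h)$ be the value of $q$ at $r=|h|$. Since $r\ge|h|$, the integrand is at most $\bar g(q(h))/|h|$. Also $dh/h=dq/\sqrt{t+q^2}\le dq/R$. This part thus contributes at most $(s/R)\int_0^\infty\bar g\,dq$.

With $q_0=\sqrt{1+\ln(2/\pi)}=0.7405$, the function $\bar g$ equals $c\phi(q)$ on $[0,q_0]$, $\phi(1)$ on $[q_0,1]$, and $q\phi(q)$ beyond. Hence

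$$\int_0^\infty\bar g\,dq=c\big[\Phi(q_0)-\tfrac12\big]+(2-q_0)\,\phi(1)<0.521.$$

This proves the bound for $P(W>t)$ at almost every $t$. The bound is continuous, and $P(W\ge t)\le P(W>t')$ for $t'<t$. Letting $t'$ increase to $t$ gives Equation (6) everywhere. ∎

### 3.2. The Least Favourable Likelihood: Proof of Theorem 2

For large $t$, Equation (11) is dominated by points near the sphere $r=R$. The slope condition limits how long the curve can stay there.

**Lemma.** *The length of the curve inside a shell $R_1\le r\le R_2$ is at most*

$$2\eta R_2+2\sqrt{R_2^2-R_1^2}.\tag{12}$$

*Proof.* Put $h_*=\eta R_2/s$, and let $S$ be the set of $h>h_*$ for which the curve is in the shell. Almost everywhere on $S$,

$$\frac{d(r^2)}{dh}\ge2\Big(h-\eta\sqrt{R_2^2-h^2}\Big)\ge2s^2(h-h_*).$$

The second step holds because the bracket is convex in $h$, vanishes at $h_*$, and has derivative $s^2$ there.

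Now clip $r^2$ to the interval $[R_1^2,R_2^2]$. For almost every $h>h_*$, the clipped function has the above derivative on $S$ and zero derivative elsewhere. Writing $|S|$ for the measure of $S$,

$$R_2^2-R_1^2\ge\int_S2s^2(h-h_*)\,dh\ge s^2|S|^2.$$

The same holds for $h<-h_*$. Adding the interval $|h|\le h_*$ and using $dl\le s\,dh$ gives Equation (12). ∎

**Upper bound.** Take the shell $|r-R|\le\sqrt R$. By the lemma and $g\le1/\pi$, its contribution to $\frac12\int g\,dl/r$ is at most

$$\frac{\eta\,(R+\sqrt R)+2R^{3/4}}{\pi\,(R-\sqrt R)}\ \longrightarrow\ \frac\eta\pi.$$

Outside the shell, $|q|\ge\sqrt R/2$. By Section 3.1, the rest of the curve contributes at most

$$s\sup_{q\ge\sqrt R/2}g(q)\,e^{q/R}+\frac{0.521\,s}{R}\ \longrightarrow\ 0.$$

These estimates are uniform over curves, and extend to every $t$ as before.

**Lower bound.** Take $L=\{0\}$, $\mu=0$ and an orthonormal basis $e,e_1,e_2,e_3$. Fix $0<z_0<\eta/s$. Choose $\alpha>0$ small enough that $z_0<\eta\sqrt{1-z_0^2}\,\cos\alpha$. For $|z|\le z_0$, define an arc on the unit sphere by

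$$n(z)=z\,e+\sqrt{1-z^2}\,\big[\cos\alpha\;e_1+\sin\alpha\,(\cos\psi\;e_2+\sin\psi\;e_3)\big],$$

where $\psi(z)$ solves

$$\frac{z^2}{1-z^2}+(1-z^2)\sin^2\!\alpha\;\psi'^2=\eta^2,\qquad\psi'>0.$$

This arc is smooth, has no self-intersections, and has length $2sz_0$. Let the two orderings predict

$$\mu_\text{NO}(h)=R\,n(h/R),\qquad\mu_\text{IO}(h)=h\,e-\eta|h|\,e_1.$$

Both curves satisfy Equation (2).

For a fixed smooth arc of length $\mathcal L$ on the unit sphere, without self-intersections, Hotelling's formula [13] implies

$$P\big(\max_zZ\cdot n(z)\ge R\big)=\Big[\frac{\mathcal L}{2\pi}+o(1)\Big]e^{-R^2/2}.\tag{13}$$

On this event $W\ge t$. On the cone $|Z\cdot e|\le\eta\,Z\cdot e_1$, the best IO point is the origin, so $T=W$.

By the choice of $\alpha$, the arc lies inside this cone, at an angle of at least some $\vartheta\in(0,\pi/2)$ from its boundary. If the event in Equation (13) occurs outside the cone, then $|Z|\ge R/\cos\vartheta$. That has probability $o(e^{-t/2})$. Hence

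$$P(T\ge t)\ge\Big[\frac{sz_0}{\pi}-o(1)\Big]e^{-t/2}.$$

Letting $z_0\to\eta/s$ completes the proof. ∎

These curves are constructed to be extremal. For the actual JUNO spectrum the bound can be conservative.

### 3.3. Inclusion of Atmospheric $\chi^2$ Tables

Adding tables treats their systematic errors as independent, although the experiments share fluxes and cross sections. Koch has studied the inflation of errors needed to cover unknown correlations [14]. Because Equation (6) is uniform over curves, a rescaling also suffices for our nonlinear problem.

**Theorem 3.** *Assume (A2) and (A3) with $\mathcal N=L$. Let $Z$ be centred Gaussian with unknown covariance, such that $\mathrm{Var}(Z\cdot v)\le\Lambda$ for every unit vector $v$ in the span of the curve $\nu$. Then the $T$ obtained by simply adding the $\chi^2$ functions obeys*

$$P(T\ge t)\le s\,C(t/\Lambda)\,e^{-t/(2\Lambda)},\tag{14}$$

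*whenever the right-hand side is below $1/2$.*

*Proof.* The inequality $T\le W$ holds for every $Z$, and $W$ depends only on the component of $Z$ in the span of $\nu$. The set $\{W\le u\}$ is an intersection of closed half-spaces, so it is closed and convex.

Suppose first that the covariance is $\Lambda$ times the identity. Then $W/\Lambda$ is the statistic (4) for standard noise and the curve $\nu/\sqrt\Lambda$. This curve has the same slope $\eta$, so Theorem 1 bounds $P(W>u)$ by $sC(u/\Lambda)e^{-u/(2\Lambda)}$.

We now use a theorem of Fogarty [15]. If two centred Gaussian laws have covariances $\Sigma_1\preceq\Sigma_2$, then every closed convex set with probability at least $1/2$ under $\Sigma_2$ has at least as much probability under $\Sigma_1$. This transfers the bound to the actual covariance. Letting $u$ increase to $t$ gives Equation (14). ∎

For example, let $K$ data sets share systematic errors. Suppose these carry at most a fraction $f$ of the variance of each set, along its component $v_k$ of any such $v$. By Cauchy–Schwarz,

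$$\text{Var}(Z\cdot v)\le1+f\sum_{j\ne k}|v_j||v_k|\le1+(K-1)f.\tag{15}$$

So $\Lambda=1+(K-1)f$ covers every pattern of correlations among them.

### 3.4. $\delta_\text{CP}$, $\theta_{23}$ and the Mass Ordering in Present Data

**The ratio $s$.** We quote errors in units of $10^{-3}\,\text{eV}^2$. The data other than JUNO determine $x$ to about $0.021$ [16].

The 0.5% JUNO energy-scale uncertainty [3] corresponds to $0.0125$. We absorb it by defining $x$ as the splitting seen by JUNO. Its pull then counts as external information, which gives $\sigma_\text{ext}\simeq0.024$.

The reactor error is quoted as $0.026$ in [3] and $0.020$ in [9]. Removing the scale error in quadrature leaves $0.023$ and $0.016$, which correspond to $s\simeq1.5$ and $1.9$. We adopt $s=2$. This estimate uses observed errors, whereas Equation (3) involves expected ones, so Table 1 also displays the dependence on $s$.

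**Linear case.** We have $C(14.2)=0.468$ and $e^{-7.1}=8.251\times10^{-4}$, which give the first row of Table 1. It remains beyond $3\sigma$ for all $s\le6.9$.

**Unfitted directions.** The dependence on $\delta_\text{CP}$ and $\theta_{23}$ is not really linear. If IO cannot fit $k$ directions of $L$, then $D$ follows a $\chi^2_k$ law, with density $f_k$. Equations (4) and (6) give

$$p_k\le P(\chi^2_k>12.2)+s\int_0^{12.2}C(14.2-u)\,e^{-(14.2-u)/2}f_k(u)\,du.\tag{16}$$

We split the integral at $u=4.2,\ 8.2,\ 10.2$. On the four pieces, $C$ is at most

$$C(10)<0.514,\qquad C(6)<0.609,\qquad C(4)<0.713,\qquad C(2)<0.999.$$

The remaining factor $e^{u/2}f_k(u)$ equals $1/\sqrt{2\pi u}$ for $k=1$ and $1/2$ for $k=2$. The integrals are at most $1.663\,e^{-7.1}$ and $4.010\,e^{-7.1}$. The tail terms are $4.78\times10^{-4}$ and $2.25\times10^{-3}$. This gives the last two rows.

**The boundary of $\sin\delta_\text{CP}$.** In the approximate appearance rates of [2], the phase enters linearly through $\sin\delta_\text{CP}\in[-1,1]$. In that direction $\mathcal N$ is a segment, say of length $2a$ in units of the error.

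If the true point is at distances $a'$ and $2a-a'$ from the ends, then

$$P(D>u)=\Phi(-\sqrt u-a')+\Phi(-\sqrt u-2a+a')\le\big(1+e^{-2a^2}\big)\,\Phi(-\sqrt u).$$

The inequality holds because the middle expression is convex in $a'$, and so is largest at an endpoint.

Thus $D$ is stochastically below a mixture of $\chi^2_1$, with weight $(1+e^{-2a^2})/2$, and zero. The $p$-value is bounded by the same mixture of the third and first rows. The second row follows for $a\ge2$, that is, for an expected error on $\sin\delta_\text{CP}$ of at most $0.5$.

**Thresholds.** For $s=2$ and $\mathcal N=L$, we obtain three further statements.

- $T\ge11.8$ guarantees $3\sigma$, and $T\ge28.5$ guarantees $5\sigma$.
- By Theorem 3, the observed value stays beyond $3\sigma$ for $\Lambda\le1.2$. This covers arbitrary correlations among the three atmospheric tables if $f\le0.1$.
- The proof of Theorem 1 also applies to the curve of the true ordering. Within that ordering, the set $\Delta\chi^2(x)\le11.8$ therefore covers the true splitting with probability at least 99.73%.

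**Comparison with pseudo-experiments.** At $t=5.91$, Equation (6) gives $0.032\,s$, against $0.013$ in [9]. The simulated value respects our bound and violates the Gaussian one. Where pseudo-experiments can be generated, they remain tighter at the parameter values simulated.

## 4. Conclusions

We have bounded the $p$-value of the mass-ordering statistic without linearising its dependence on $\Delta m^2_{3\ell}$ and without simulating the data. The bound applies to published values of $\Delta\chi^2$, including those built from tables, and extends to unknown correlations between experiments. The worst-case tail is asymptotically $(\eta/\pi)\,e^{-t/2}$.

For NuFIT 7.0 with $s=2$, inverted ordering is rejected at no less than $3.36\sigma$ when the other parameters act linearly. The figure is $3.09\sigma$ once the boundary of $\sin\delta_\text{CP}$ is included. Within the stated model, the multiple minima of JUNO cannot reduce the preference below $3\sigma$.

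The improvement concerns the calibration of the ordering result, and we have not narrowed the parameter ranges of [4]. The theorems are rigorous under their hypotheses, but their application to real data is approximate. The value of $s$ is estimated, and we have not determined which row of Table 1 best describes the full dependence on $\delta_\text{CP}$ and $\theta_{23}$. Unmodelled biases, such as one that might underlie the ORCA tension reported in [4], are not covered.
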